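\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cory}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\HA}{\mathrm{HA}}
\newcommand{\HAS}{\mathrm{HAS}}
\newcommand{\IZF}{\mathrm{IZF}}
\newcommand{\TI}{\mathrm{TI}}
\newcommand{\Prog}{\mathrm{Prog}}
\newcommand{\Desc}{\mathrm{Desc}}
\newcommand{\Prf}{\mathrm{Prf}}
\newcommand{\ga}{\mathsf{a}}
\newcommand{\gb}{\mathsf{b}}
\newcommand{\gc}{\mathsf{c}}
\newcommand{\rl}[1]{\mathrel{\mathbf{r}_{#1}}}
\newcommand{\ol}[1]{\overline{#1}}

\title[Lindenbaum algebras and ordinals]
{Lindenbaum algebras, intuitionistic arithmetic, and proof-theoretic ordinals}
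\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the proof-theoretic ordinal of Heyting Arithmetic $\HA$, and of
each of its extensions by transfinite induction, can be recovered from the
bare partial order of provable implication between sentences. We attach to
every Heyting algebra a rank, which does not decrease along embeddings, and to
every linear order $L$ a Heyting algebra $A_L$ with a short presentation. Let
$T$ be first or second order Heyting Arithmetic, possibly with transfinite
induction, and let $H_T$ be its Lindenbaum algebra. We prove
(Theorem~\ref{thm:main}) that the rank of $H_T$ is exactly the ordinal of the
classical version of $T$ with one application of the $\omega$-rule; that $A_L$
embeds into $H_T$ if and only if $L$ is a well-order shorter than this
ordinal; and that, for primitive recursive $L$, there is a computable
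embedding if and only if one application of the $\omega$-rule suffices to
prove that $L$ is well founded. Thus (Corollary~\ref{cor:epsilon}) $A_L$
embeds into $H_{\HA}$ if and only if $L$ is a well-order of type less than
$\eps_1$, and the algebra of $\HA+\TI({<}\eps_\gamma)$ has rank
$\eps_{\gamma+1}$. Along any fixed system of notations
(Theorem~\ref{thm:types}), the algebra of $\HA+\TI({<}\eps_\gamma)$ embeds into
that of $\HA+\TI({<}\eps_\delta)$ if and only if $\gamma\le\delta$.
\end{abstract}

\maketitle

\section{Introduction}
Given a theory $T$, provable implication is a pre-ordering relation on the
sentences of $T$. Its quotient is a Heyting algebra $H_T$, the \emph{Lindenbaum
algebra} of $T$. When $T$ is computably enumerable (c.e.), the sentences form a
\emph{c.e.\ Heyting pre-algebra} in the terminology of Andrews and
Sorbi~\cite{AS}; we use the same symbol for a pre-algebra and for its quotient.
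An \emph{embedding} is an injective homomorphism of Heyting algebras. It is
\emph{computable} if it is induced by a computable map on representatives.

How much of $T$ does $H_T$ remember? For consistent c.e.\ classical theories
containing some arithmetic it remembers nothing, since by Pour-El and
Kripke~\cite{PK} all these algebras are computably isomorphic. For extensions
of Heyting Arithmetic $\HA$, it is shown in \cite{AS} (extending \cite{MS})
that effective inseparability alone makes provable implication a universal
c.e.\ pre-order. So, as pre-orders, these algebras are all reducible to each
other. The same paper then turns to reductions which respect the operations,
and to isomorphism types. For intuitionistic theories these are old problems,
see de Jongh and Visser~\cite{dJV} and Beklemishev and Visser~\cite{BV}: which
algebras embed into $H_{\HA}$, and does $H_T$ depend on the strength of $T$?

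In this paper we show that $H_T$ contains an ordinal analysis of $T$. The
ordinal is extracted by a definition which mentions no quantifiers, G\"odel
numbers, provability predicates or ordinal notations.

\begin{defn}\label{defn:guard}
A pair $(a,b)$ of elements of a Heyting algebra $H$ is a \emph{guard} if
\begin{equation}\label{eq:guard}
\neg b=0,\qquad b\le a,\qquad (a\to b)\le b.
\end{equation}
An element $c$ is \emph{guarded} by $(a,b)$ if
\begin{equation}\label{eq:guarded}
\neg\neg c\le c,\qquad b\le c\lor\neg c,\qquad a\le c\lor(c\to b).
\end{equation}
Let $G(a,b)$ be the set of these elements, ordered as in $H$. The \emph{rank}
$\rho(H)$ is the supremum of the heights of the sets $G(a,b)$ if all of them
are well founded, and is $\infty$ otherwise.
\end{defn}

In a Kripke model, $b$ holds only where all guarded elements are decided, and
$a$ holds only where no further guarded element can become true before $b$
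does. The inequality $(a\to b)\le b$ says that from any node outside $b$ one can
reach a node inside $a$ and still outside $b$. It thus acts as a
well-foundedness assertion.

\begin{defn}\label{defn:AL}
For a nonempty linear order $L$, let $A_L$ be the Heyting algebra with
generators $\ga$, $\gb$ and $\gc_i$ ($i\in L$), and with relations saying that
$(\ga,\gb)$ is a guard, that it guards every $\gc_i$, and that $\gc_i\le\gc_j$
for $i<_L j$.
\end{defn}

Our main result (Theorem~\ref{thm:main}) computes $\rho(H_T)$, and determines
exactly which $A_L$ embed into $H_T$ and which embed computably. It applies to
first and second order Heyting Arithmetic, with any amount of transfinite
induction. For instance,
\[
A_L\text{ embeds into }H_{\HA}\ \Leftrightarrow\
L\text{ is a well-order of type less than }\eps_1 .
\]
More generally, the ordinal $\eps_\gamma$ of $\HA+\TI({<}\eps_\gamma)$ is the
largest $\eps$-number below the rank of its algebra
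(Corollary~\ref{cor:epsilon}). The Heyting operations are definable from the
order, so this ordinal is determined by the isomorphism type of the partial
order of provable implication. We also construct embeddings between Lindenbaum
algebras (Theorem~\ref{thm:lift}), and conclude that along a system of
notations embeddability coincides with comparison of ordinals
(Theorem~\ref{thm:types}). The rank is insensitive to consistency statements
(Corollary~\ref{cor:negative}), whereas computable embeddings preserve
$\Pi^1_1$-provability with one application of the $\omega$-rule
(Corollary~\ref{cor:pi11}). Related work is discussed in
Section~\ref{ssct:review}.

\subsection{Further notations and terminology}
We formulate $\HA$ with symbols for all primitive recursive functions, so that
primitive recursive relations are atomic. Negation is defined from $\bot$.
Second order Heyting Arithmetic $\HAS$ has in addition set variables, atomic
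formulas $t\in X$, and full comprehension and induction; there is no primitive
equality between sets. A formula is \emph{arithmetical} if it has no set
quantifiers. The numeral of $n$ is $\ol n$.

An \emph{ordering} is a primitive recursive relation $\prec$ which $\HA$ proves
to be a strict linear order of a nonempty primitive recursive field. The
variables $i,j,l$ range over the field, and we write
\begin{align*}
\Prog(\prec,\phi)&:\quad \forall j\,(\forall i\prec j\,\phi(i)\to\phi(j)),\\
\TI(\prec,\phi)&:\quad \Prog(\prec,\phi)\to\forall j\,\phi(j),\\
\TI(\prec,l,\phi)&:\quad \Prog(\prec,\phi)\to\forall j\prec l\,\phi(j).
\end{align*}
The \emph{height} of a well founded relation is the least ordinal above the
ranks of all its elements. We put $\omega_0(\alpha)=\alpha$ and
$\omega_{k+1}(\alpha)=\omega^{\omega_k(\alpha)}$. The metatheory is classical.

\section{Theories, orderings and the $\omega$-rule}

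\begin{defn}
Let $\lhd$ be a well founded ordering. The theories $\HA_\lhd$ and $\HAS_\lhd$
extend $\HA$ and $\HAS$ by the axioms $\TI(\lhd,\ol l,\phi)$, for all $l$ in the
field and all formulas $\phi$ of the respective language. We call them
\emph{$\TI$-theories}. The \emph{classical version} $T^c$ of a $\TI$-theory $T$
is obtained by adding excluded middle and, in the first order case, free set
variables, which may occur in all schemata.
\end{defn}

Taking a one-point field, we see that $\HA$ and $\HAS$ are $\TI$-theories. Their
classical versions are Peano Arithmetic with free set variables, and full
second order arithmetic $Z_2$. If $\lhd$ has type $\eps_\gamma$ then $\HA_\lhd$
is the theory usually called $\HA+\TI({<}\eps_\gamma)$, and its proof-theoretic
ordinal is $\eps_\gamma$. For the standard ordering of type $\eps_0$ the new
axioms are already provable, both in $\HA$ and in $\HA^c$ \cite{Gen}.

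\begin{defn}\label{defn:omega}
A formula $\phi$ without free number variables is \emph{$\omega$-provable} in
$T^c$ if there is a formula $\theta(x)$, possibly with free set variables, such
that
\[
T^c\vdash\theta(\ol n)\ \text{ for every }n,\qquad\text{and}\qquad
T^c\vdash\forall x\,\theta(x)\to\phi .
\]
Let $\|T\|$ be the supremum of the types of the orderings $\prec$ such that
$\TI(\prec,X)$ is $\omega$-provable in $T^c$.
\end{defn}

Thus only one application of the $\omega$-rule is allowed. The
$\omega$-provable formulas are true for all values of their set variables, and
they include all true $\Pi^0_2$ sentences. They are closed under conjunction,
under implications provable in $T^c$, and under substitution of formulas for
set variables.

\begin{fact}\label{fact:KB}
Let $T$ be a $\TI$-theory.
\begin{enumerate}
\item Let $\prec$ be the Kleene--Brouwer ordering of a primitive recursive tree
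$Y$. If ``$F$ is not an infinite path through $Y$'' is $\omega$-provable in
$T^c$, then so is $\TI(\prec,X)$, and the type of $\prec$ exceeds the rank of
the root of $Y$.
\item For every arithmetical $\phi$ without free number variables there is an
ordering $\prec$, independent of $T$, such that $\phi$ is $\omega$-provable in
$T^c$ if and only if $\TI(\prec,X)$ is.
\end{enumerate}
\end{fact}

\begin{proof}
These are the usual normal forms, see \cite[Section~V.1]{Sim}. Their proofs
define a counterexample to one statement arithmetically from a counterexample
to the other. So each statement follows in $\HA^c$ from a substitution instance
of the other.
\end{proof}

We need some classical results of Gentzen~\cite{Gen} and Sch\"utte, for which
see \cite[Chapters~5--7]{Poh}. Write $\vdash^\alpha_r\phi$ if $\phi$ has a
derivation of height at most $\alpha$, with cuts of rank less than $r$, in the
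infinitary calculus for first order arithmetic with free set variables.

\begin{fact}\label{fact:Gentzen}
Let $\lhd$ be an ordering whose type is an $\eps$-number $\lambda$.
\begin{enumerate}
\item If $\HA_\lhd^c\vdash\phi$ and $\phi$ has no free number variables, then
$\vdash^\alpha_r\phi$ for some $\alpha<\lambda$ and $r<\omega$.
\item If $\vdash^\alpha_{r+1}\phi$ then $\vdash^{\omega^\alpha}_r\phi$.
\item If $\vdash^\alpha_0\TI(\prec,X)$ then $\prec$ has type at most $2^\alpha$.
\item For every $k$ there are an ordering $\prec_k$ of type
$\omega_k(\lambda+1)$ and a formula $\phi_k$ such that
$\HA^c\vdash\TI(\lhd,\phi_k)\to\TI(\prec_k,X)$.
\end{enumerate}
\end{fact}

In (1), an axiom $\TI(\lhd,\ol l,\phi)$ with $l$ of rank $\beta$ has a cut-free
derivation of height below $\omega\cdot(\beta+2)<\lambda$.

\begin{lemma}\label{lem:value}
If $\lhd$ has type $\eps_\gamma$ then $\|\HA_\lhd\|=\eps_{\gamma+1}$. In
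particular $\|\HA\|=\eps_1$.
\end{lemma}

\begin{proof}
Let $\lambda=\eps_\gamma$, so that
$\eps_{\gamma+1}=\sup_k\omega_k(\lambda+1)$. The formula $\TI(\lhd,\phi_k)$
follows from $\forall l\,\TI(\lhd,l,\phi_k)$, whose numerical instances are
axioms. Hence each $\TI(\prec_k,X)$ is $\omega$-provable.

Conversely, let $\theta$ witness that $\TI(\prec,X)$ is $\omega$-provable. By
(1) and (2), each $\theta(\ol n)$ has a cut-free derivation of height below
$\lambda$, and so has $\forall x\,\theta\to\TI(\prec,X)$. Thus
$\vdash^\lambda_0\forall x\,\theta$, and one cut gives
$\vdash^{\lambda+1}_r\TI(\prec,X)$ for some finite $r$. By (2) and (3), the type
of $\prec$ is at most $\omega_{r+1}(\lambda+1)$.
\end{proof}

\begin{rem}\label{rem:RFN}
$\|\HAS\|$ is the proof-theoretic ordinal of $Z_2$ plus its uniform reflection
schema. Indeed every instance of reflection is $\omega$-provable. Conversely an
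$\omega$-provable formula follows from reflection and the true $\Pi^0_2$
sentence saying that all the $\theta(\ol n)$ are provable, and true
$\Sigma^1_1$ axioms do not change the ordinal (Kreisel; see
\cite[Section~2]{Rat}).
\end{rem}

\section{Examples of guards}

\begin{eg}
In a Boolean algebra, $(1,1)$ guards every element. So the algebra of a
consistent c.e.\ extension of Peano Arithmetic, being atomless, has rank
$\infty$.
\end{eg}

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item If $H$ embeds into $H'$ then $\rho(H)\le\rho(H')$.
\item The $\gc_i$ form a chain of type $L$ in the subset $G(\ga,\gb)$ of $A_L$.
\item If $L$ is a suborder of $L'$ then $A_L$ embeds into $A_{L'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An embedding $f$ maps $G(a,b)$ into $G(f(a),f(b))$.

(2) If $i<_Lj$, the two-valued assignment making true exactly $\ga$, $\gb$ and
the $\gc_k$ with $k\ge_L j$ satisfies the relations and separates $\gc_i$ from
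$\gc_j$.

(3) Let a term $t$ of $A_L$ equal $1$ in $A_{L'}$. Choose a finite nonempty
$L_0\subseteq L$ containing the indices in $t$, and a weakly increasing
$g:L'\to L_0$ which is the identity on $L_0$. Then $\gc_i\mapsto\gc_{g(i)}$
defines a homomorphism $A_{L'}\to A_L$ fixing $t$. So $t=1$ in $A_L$.
\end{proof}

\subsection{Guards from transfinite induction}
The next lemma turns a classical well-foundedness proof into the inequality
$(a\to b)\le b$.

\begin{lemma}\label{lem:key}
Let $T$ be a $\TI$-theory and let $\TI(\prec,X)$ be $\omega$-provable in $T^c$.
Let $b$ be a sentence and $c(x)$ a formula of $\HA$, with
$T\vdash\forall i,j\,(i\prec j\to(c(i)\to c(j)))$. Then there is a sentence
$a_0$ such that $T$ proves:
\begin{enumerate}
\item $b\to a_0$ and $(a_0\to b)\to b$;
\item $a_0\to c(\ol i)\lor(c(\ol i)\to b)$, for each $i$ in the field;
\item $\forall i\,(c(i)\lor(c(i)\to b))\to a_0$.
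\end{enumerate}
\end{lemma}

\begin{proof}
Take $\theta$ as in Definition~\ref{defn:omega}, and let $J(j)$ be
$\forall x\le j\,\theta(x)$, where $\le$ is the natural order. Then $T^c$ proves
each $J(\ol j)$. It also proves
\begin{equation}\label{eq:J}
\TI(\prec,\ J(j)\to j\in X).
\end{equation}
Indeed, if $\forall x\,\theta(x)$ then $J$ holds everywhere and we have
$\TI(\prec,X)$. Otherwise $J$ is bounded, and by ordinary induction every
nonempty bounded definable subset of the field has a $\prec$-least element.

We now apply the negative translation with $b$ in place of $\bot$, as in
Friedman~\cite{Fr78}. Write the formulas of $T^c$ with
$\bot,\wedge,\to,\forall$ only. Replace $\bot$ by $b$, and every other atomic
$\psi$ by $(\psi\to b)\to b$. Each resulting formula $\chi$ satisfies
$((\chi\to b)\to b)\to\chi$, so classical logic is sound for the translation.
For such $\chi$ and an equation $\psi$, the formula
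$((\psi\to b)\to b)\to\chi$ is equivalent to $\psi\to\chi$. Hence instances of
induction and transfinite induction translate into instances of the same
schemata. The translation of comprehension for $\phi$ follows from
comprehension for the translation of $\phi$. After translating, substitute
$\{x:c(x)\to b\}$ for every free set variable. If $J^b$ is what becomes of $J$,
then $T$ proves each $J^b(\ol j)$, and by \eqref{eq:J} it proves
\begin{equation}\label{eq:Jb}
\TI(\prec,\ J^b(j)\to(c(j)\to b)).
\end{equation}

Let $a_0$ be $\forall i\,(J^b(i)\to c(i)\lor(c(i)\to b))$. Everything is now
clear except $(a_0\to b)\to b$. Argue in $T$ and assume $a_0\to b$. To see that
the formula in \eqref{eq:Jb} is progressive, suppose that it holds below $j$
and that $c(j)$. Take any $i$ with $J^b(i)$. If $i\prec j$ then $c(i)\to b$.
Otherwise $j\preceq i$, and so $c(i)$. This proves $a_0$, and therefore $b$, as
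required. By \eqref{eq:Jb} we get $\forall j\,(J^b(j)\to(c(j)\to b))$. This
implies $a_0$, and so $b$.
\end{proof}

\begin{thm}\label{thm:lower}
If $U$ is a consistent c.e.\ theory, in any language, which contains the
$\TI$-theory $T$, then $\rho(H_U)\ge\|T\|$.
\end{thm}

\begin{proof}
We use a flexible formula in the style of Kripke~\cite{Kri}. By the Recursion
Theorem, let $\kappa(x)$ say that a certain program halts with output $x$, where
the program searches for a $U$-proof of a sentence $\neg\kappa(\ol n)$ and
outputs $n$ for the first such proof it finds. If it halted then $U$ would be
inconsistent. So every $\kappa(\ol n)$ is consistent with $U$. Moreover $\HA$
proves that at most one $x$ satisfies $\kappa$.

Let $\TI(\prec,X)$ be $\omega$-provable in $T^c$. Put
\[
b:\ \exists x\,\kappa(x)\lor\neg\exists x\,\kappa(x),\qquad
c(i):\ \forall x\,(\kappa(x)\to x\prec i).
\]
Then $\HA$ proves $\neg\neg b$, $\neg\neg c(i)\to c(i)$,
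$b\to c(i)\lor\neg c(i)$, and the monotonicity required in
Lemma~\ref{lem:key}. By that lemma $(a_0,b)$ is a guard in $H_U$ which guards
every $c(\ol i)$. If $i\prec j$ then $\kappa(\ol i)$ implies
$c(\ol j)\wedge\neg c(\ol i)$. So the $c(\ol i)$ form a chain of the same type
as $\prec$.
\end{proof}

\begin{eg}\label{ex:MP}
Let $U$ be a consistent c.e.\ extension of $\HA$ plus Markov's principle, and
take $\kappa,b$ as above. The sentences
$\neg\neg\exists x\ge\ol n\,\kappa(x)$ imply $b$, and form a strictly descending
sequence in $G(1,b)$. So $\rho(H_U)=\infty$. Upper bounds therefore require
some hypothesis on the axioms.
\end{eg}

\section{Guarded sets are well founded}\label{sct:upper}
Throughout this section $T$ is a $\TI$-theory, and $U$ is a consistent theory
obtained by adding to $T$ a c.e.\ (possibly empty) set of negated sentences of
its language. We fix a primitive recursive proof predicate for $U$, and
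sentences $a,b$ forming a guard in $H_U$.

For sentences $c,d$, let $c\mathrel{R}d$ mean that
\[
c,d\in G(a,b),\qquad U\vdash c\to d,\qquad U\nvdash b\wedge d\to c .
\]
This is just the strict order of $G(a,b)$. Indeed, if $b\wedge d\le c$ then
$b\wedge d\wedge\neg c=0$, so $d\wedge\neg c\le\neg b=0$, and
$d\le\neg\neg c\le c$. Notice that $R$ is the conjunction of a $\Sigma^0_1$ and
a $\Pi^0_1$ condition. Let $\Desc(F)$ be the arithmetical formula saying that
$F$ is the graph of a function $n\mapsto c_n$ with $c_{n+1}\mathrel{R}c_n$ for
all $n$.

\begin{thm}\label{thm:desc}
The formula $\neg\Desc(F)$ is $\omega$-provable in $T^c$.
\end{thm}

\begin{proof}
We work in $T^c+\Desc(F)$. Let $\Delta_n$ be the theory $U+b+c_n$. By the
definition of $R$, the $\Delta_n$ increase with $n$, and
$\Delta_n\nvdash c_{n+1}$. In particular they are consistent. We define a
version of the Kleene--Aczel slash \cite{Acz}, in the second order case of
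Friedman's slash \cite{Fr73}, along this whole chain of theories.

In the second order case, a \emph{name} is a pair $(\psi,Y)$. Here $\psi(x)$ is
a formula with no other free variable, and $Y$ is a set such that
$\langle n,k\rangle\in Y$ implies $\langle n+1,k\rangle\in Y$ and
$\Delta_n\vdash\psi(\ol k)$. The \emph{parameters} are the numerals and the
names. If $\phi$ is a sentence with parameters, then $\phi^\circ$ arises from
it by replacing each $t\in(\psi,Y)$ with $\psi(t)$. In the first order case
there are no names, and $\phi^\circ=\phi$. Define:
\begin{itemize}
\item $n\Vdash s=t$ if $s=t$ is true, and $n\nVdash\bot$;
\item $n\Vdash t\in(\psi,Y)$ if $\langle n,t\rangle\in Y$;
\item $n\Vdash\phi\wedge\chi$ if $n$ forces both, and $n\Vdash\phi\lor\chi$ if
$n$ forces one of them;
\item $n\Vdash\exists v\,\phi$ if $n\Vdash\phi(p)$ for some parameter $p$ of the
sort of $v$;
\item $n\Vdash\forall v\,\phi$ if $\Delta_n\vdash(\forall v\,\phi)^\circ$, and
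$n\Vdash\phi(p)$ for all such $p$;
\item $n\Vdash\phi\to\chi$ if $\Delta_n\vdash(\phi\to\chi)^\circ$, and every
$m\ge n$ which forces $\phi$ forces $\chi$.
\end{itemize}
For each \emph{fixed} formula $\phi$ this defines a formula of $T^c$ in $n$, $F$
and the parameters. We have no definition which is uniform in $\phi$, and this
is why the $\omega$-rule will be needed. By external induction on $\phi$, our
theory proves that forcing depends only on the values of closed terms, and that
\begin{equation}\label{eq:pers}
n\Vdash\phi\ \Rightarrow\ \Delta_n\vdash\phi^\circ\ \text{ and }\
m\Vdash\phi\text{ for all }m\ge n .
\end{equation}
Since the $\Delta_m$ are consistent, it follows that
\begin{equation}\label{eq:neg}
n\Vdash\neg\phi\ \Leftrightarrow\ \Delta_n\vdash\neg\phi^\circ .
\end{equation}

\begin{claim}\label{claim:sound}
For each theorem $\phi$ of $U$, the theory $T^c+\Desc(F)$ proves that every $n$
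forces every instance of $\phi$ by parameters.
\end{claim}

\begin{proof}
We show by external induction on a natural deduction derivation that any $n$
which forces the open assumptions forces the conclusion. By \eqref{eq:pers},
$\Delta_n$ proves the assumptions. Substituting the parameters into the
derivation, we see that it proves the conclusion. This supplies the
provability conditions in the introduction rules for $\to$ and $\forall$. The
rest of the verification of the logical rules is as for Kripke models.

The provability conditions for the axioms are met in the same way. The
quantifier-free axioms are forced because they are true. Induction for $\phi$
is forced by induction on $k$ in the formula $n\Vdash\phi(\ol k)$. The added
negated axioms are forced by \eqref{eq:neg}. Comprehension for $\phi$ is
witnessed by
\[
(\phi^\circ,\{\langle m,k\rangle:m\Vdash\phi(\ol k)\}),
\]
which exists by comprehension in $T^c$, and is a name by \eqref{eq:pers}.

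Finally consider $\TI(\lhd,\ol l,\phi)$, and suppose that
$n\Vdash\Prog(\lhd,\phi)$. Then
$\Delta_n\vdash\forall j\lhd\ol l\,\phi^\circ(j)$. Let $j\lhd l$, and assume
that $n\Vdash\phi(\ol i)$ for all $i\lhd j$. The theory $\Delta_n$ proves
$\forall i\lhd\ol j\,\phi^\circ(i)$ and all its instances. So by
\eqref{eq:pers}, $n\Vdash\forall i\lhd\ol j\,\phi(i)$, and therefore
$n\Vdash\phi(\ol j)$. By transfinite induction up to $l$ in $T^c$, we get
$n\Vdash\phi(\ol j)$ for all $j\lhd l$. Hence
$n\Vdash\forall j\lhd\ol l\,\phi(j)$.
\end{proof}

\begin{claim}\label{claim:step}
For each sentence $c\in G(a,b)$, the theory $T^c+\Desc(F)$ proves that, for all
$n$ with $c_{n+1}=c$,
\begin{equation}\label{eq:step}
n\nVdash b,\qquad\text{and}\qquad n\Vdash a\ \Rightarrow\ n+1\Vdash b .
\end{equation}
\end{claim}

\begin{proof}
Apply Claim~\ref{claim:sound} to the three implications \eqref{eq:guarded} for
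$c$. As $\Delta_{n+1}\vdash c$, we have $n+1\Vdash\neg\neg c$ by
\eqref{eq:neg}, and so $n+1\Vdash c$. Hence $n\nVdash\neg c$. Also $n\nVdash c$,
because $\Delta_n\nvdash c$. Since $n$ forces $b\to c\lor\neg c$, we get
$n\nVdash b$. If $n\Vdash a$ then $n\Vdash c\lor(c\to b)$. So $n\Vdash c\to b$,
and $n+1\Vdash b$.
\end{proof}

Let $\theta(x)$ be the formula: ``if $\Desc(F)$, then \eqref{eq:step} holds for
every $n$ such that $x$ codes $U$-proofs of the three implications
\eqref{eq:guarded} for $c_{n+1}$''. It mentions forcing only for the fixed
sentences $a$ and $b$. For each number $k$, the theory $T^c$ decides whether $k$
codes such proofs, and for which sentence. So $T^c\vdash\theta(\ol k)$, either
vacuously or by Claim~\ref{claim:step}.

Now assume $\forall x\,\theta(x)$ and $\Desc(F)$. Every $c_{n+1}$ is guarded, so
\eqref{eq:step} holds for all $n$. Thus no $n$ forces $b$, and consequently no
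$n$ forces $a$. Moreover $\Delta_0\vdash a\to b$, because $\Delta_0\vdash b$.
Hence $0\Vdash a\to b$. Claim~\ref{claim:sound} for the theorem
$(a\to b)\to b$ now gives $0\Vdash b$, a contradiction.
\end{proof}

\begin{cory}\label{cor:upper}
The set $G(a,b)$ is well founded, of height less than $\|T\|$.
\end{cory}

\begin{proof}
Write $c\mathrel{R}d$ as $\exists p\,R_0(c,d,p)\wedge\forall q\,R_1(c,d,q)$,
with $R_0,R_1$ primitive recursive. Let $Y$ be the tree of the sequences
$\langle(d_0,p_0),\dots,(d_{k-1},p_{k-1})\rangle$ such that
\[
R_0(d_{n+1},d_n,p_{n+1})\ \text{ and }\ \forall q<k\,R_1(d_{n+1},d_n,q)
\qquad\text{whenever }n+1<k .
\]
The first coordinates of an infinite path form an $R$-descending sequence. By
Theorem~\ref{thm:desc} and Fact~\ref{fact:KB}(1), the root of $Y$ has rank less
than $\|T\|$. The relation $R$ is well founded, because $\omega$-provable
formulas are true. Every finite $R$-descending sequence yields a node, on
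choosing least witnesses, and longer sequences yield extensions of that node.
By induction, the node has rank at least the $R$-rank of the last term. So the
height of $R$ is at most the rank of the root.
\end{proof}

\section{The rank of a Lindenbaum algebra}
To pass from chains to embeddings we proceed in two steps. We first represent
an algebra faithfully under a hypothesis $\nu$. We then remove the hypothesis
by means of Lemma~\ref{lem:key}.

\subsection{Representing an algebra under a hypothesis}
Let $A$ be a nontrivial c.e.\ Heyting pre-algebra with primitive recursive
domain and operations. Let $x\le_Ay$ be given by $\exists p\,\Prf_A(p,x,y)$,
with $\Prf_A$ primitive recursive. We shall take for $A$ a Lindenbaum algebra,
or the terms of $A_\prec$ for an ordering $\prec$, with the natural proof
predicates.

By the Kleene--Post construction~\cite{KP} relative to $\emptyset'$, there is a
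set $D\le_T\emptyset''$ whose columns $D_x$ satisfy
\begin{equation}\label{eq:indep}
D_x\nleq_T\emptyset'\oplus\bigoplus_{y\ne x}D_y\qquad\text{for every }x .
\end{equation}
Call a formula of $\HA$ \emph{negative} if it contains neither $\lor$ nor
$\exists$. Choose a negative formula $\delta(x,y)$ defining ``$y\in D_x$'' in
the standard model, and let
\[
\pi(x):\quad\forall y\,(\delta(x,y)\lor\neg\delta(x,y)).
\]
Let $\nu_A$ be the conjunction of $\pi(1_A)$, $\neg\pi(0_A)$ and the universal
closures of
\[
\Prf_A(p,x,y)\to(\pi(x)\to\pi(y)),\qquad
\pi(x\circ_Ay)\leftrightarrow(\pi(x)\circ\pi(y)),
\]
where $\circ$ is any of $\wedge,\lor,\to$, and $x,y$ range over the domain of
$A$.

\begin{lemma}\label{lem:real}
Let $T$ be a $\TI$-theory and $x\in A$. If $T\vdash\nu_A\to\pi(\ol x)$ then
$1_A\le_Ax$.
\end{lemma}

\begin{proof}
We combine Kripke semantics with realizability relative to oracles, in the
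spirit of Goodman~\cite{Goo} and van Oosten~\cite{vO}. Let $W$ be the set of
prime filters of $A$ which are low as subsets of $\omega$, ordered by
inclusion. The letters $w,v$ range over $W$. We have:
\begin{enumerate}
\item[(a)] if $1_A\nleq_Ax$ then some $w$ omits $x$;
\item[(b)] if $(x\to_Ay)\notin w$ then some $v\supseteq w$ contains $x$ and
omits $y$.
\end{enumerate}
Indeed, by the prime filter theorem the prime filters required in (b) form a
nonempty $\Pi^0_1(w)$ class. By the Low Basis Theorem~\cite{JS} it has a member
$v$ with $v'\le_Tw'\le_T\emptyset'$. The proof of (a) is the same.

Let $O_w=w\oplus\{\langle x,y\rangle:x\in w,\ y\in D_x\}$, and write $\{e\}^w$
for the $e$-th function partial computable in $O_w$. Define $e\rl{w}\phi$ by
Kleene's clauses for equations, $\bot$, $\wedge$, $\lor$ and $\exists x$, and by
\begin{align*}
e\rl{w}\phi\to\chi\ &\Leftrightarrow\ \forall v\supseteq w\,\forall d\,
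 (d\rl{v}\phi\Rightarrow\{e\}^v(d){\downarrow}\rl{v}\chi),\\
e\rl{w}\forall x\,\phi\ &\Leftrightarrow\ \forall v\supseteq w\,\forall n\
 \{e\}^v(n){\downarrow}\rl{v}\phi(\ol n).
\end{align*}
In the second order case, a set parameter $X$ is a family of sets
$X_w(k)\subseteq\omega$ which increase with $w$, and $e\rl{w}\ol k\in X$ means
$e\in X_w(k)$. A number realizes $\forall X\,\phi$ (or $\exists X\,\phi$) if it
realizes $\phi$ for all (or some) $X$. Clearly a realizer at $w$ is a realizer
at every $v\supseteq w$.

For each theorem $\phi(\vec x,\vec X)$ of $T$ there is an $e$ with
$\{e\}^w(\vec n)\rl{w}\phi(\vec n,\vec X)$ for all $w,\vec n,\vec X$. This is
proved with the realizers of ordinary realizability (see
\cite[Chapter~III]{Tro}). The $s$-$m$-$n$ and Recursion Theorems hold uniformly
in the oracle, and realizers obtained at earlier nodes persist. So each
computation can be carried out at the last node reached, and no relation
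between different oracles is needed. Comprehension is realized by identity
maps, on taking $X_w(k)=\{e:e\rl{w}\phi(\ol k)\}$. For transfinite induction,
let $d\rl{w}\Prog(\lhd,\phi)$. The Recursion Theorem gives, effectively in $d$,
an index $r$ such that, suppressing dummy realizers of atomic hypotheses,
\[
\{r\}^v(j)\simeq\{\{d\}^v(j)\}^v(\Lambda i.\{r\}(i)).
\]
By induction along the well-order $\lhd$, we get $\{r\}^v(j)\rl{v}\phi(\ol j)$
for all $v\supseteq w$.

By induction on a negative formula $\phi$, any instance of $\phi$ realized at
some node is true, and one fixed number realizes all true instances of $\phi$
at all nodes. Hence a realizer of $\pi(\ol x)$ at $w$ computes $D_x$ from $O_w$.
If $x\notin w$ this contradicts \eqref{eq:indep}, since $w\le_T\emptyset'$.
Conversely, let $r_x$ be an index, computable from $x$, for the procedure which
looks up $D_x$ in the oracle and returns the corresponding realizer of
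$\delta\lor\neg\delta$. Then $r_x\rl{w}\pi(\ol x)$ whenever $x\in w$. So
\[
\pi(\ol x)\text{ is realized at }w\ \Leftrightarrow\ x\in w\
\Leftrightarrow\ r_x\rl{w}\pi(\ol x).
\]

It follows that $\nu_A$ is realized at every node. For
$\pi(x\lor_Ay)\to\pi(x)\lor\pi(y)$, ask the oracle which of $x,y$ lies in the
current filter. For $(\pi(x)\to\pi(y))\to\pi(x\to_Ay)$, suppose that the
antecedent is realized at $w$. Then every $v\supseteq w$ containing $x$ contains
$y$. By (b), $(x\to_Ay)\in w$, and we return $r_{x\to_Ay}$. The remaining
conjuncts are realized from the indices $r_x$, using only that each node is a
proper filter.

Thus if $T\vdash\nu_A\to\pi(\ol x)$ then $x$ lies in every $w$, and (a) gives
$1_A\le_Ax$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $T$ be a $\TI$-theory.
\begin{enumerate}
\item For an ordering $\prec$, the algebra $A_\prec$ embeds computably into
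$H_T$ if and only if $\TI(\prec,X)$ is $\omega$-provable in $T^c$.
\item For a linear order $L$, the algebra $A_L$ embeds into $H_T$ if and only if
$L$ is a well-order of type less than $\|T\|$.
\item $\rho(H_T)=\|T\|$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Suppose that $\TI(\prec,X)$ is $\omega$-provable. Let $\nu=\nu_{A_\prec}$,
and let $\pi_a$, $\pi_b$, $\pi_c(i)$ be $\pi$ applied to the codes of $\ga$,
$\gb$, $\gc_i$. In $\HA+\nu$ these formulas satisfy the defining relations of
$A_\prec$, with the indices universally quantified. Put
\[
b:\ (\nu\wedge\pi_b)\lor\neg\nu,\qquad
c(i):\ \neg\neg(\nu\wedge\pi_c(i)).
\]
Then $c$ is provably monotone along $\prec$. Take $a_0$ from
Lemma~\ref{lem:key}, and let $a$ be $(\nu\to\pi_a)\wedge a_0$.

Under the hypothesis $\nu$ we have $b\leftrightarrow\pi_b$ and
$c(i)\leftrightarrow\pi_c(i)$. So $\pi_a\to a_0$ by Lemma~\ref{lem:key}(3), and
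therefore $a\leftrightarrow\pi_a$. We check that $a,b,c(\ol i)$ satisfy the
relations of $A_\prec$ in $T$, without this hypothesis.
\begin{itemize}
\item $\neg\neg b$ holds under $\nu$ and under $\neg\nu$, and hence outright.
\item $b\to a$ holds, because $b\to a_0$, and $b\to\pi_a$ under $\nu$.
\item Assume $a\to b$. Under $\nu$ this gives $\pi_a\to\pi_b$, hence $\pi_b$,
hence $\pi_a$. So we have $\nu\to\pi_a$, and therefore $a_0\to b$. By
Lemma~\ref{lem:key}(1) we get $b$.
\item Each $c(\ol i)$ is a negation, so $\neg\neg c(\ol i)\to c(\ol i)$.
\item Both disjuncts of $b$ imply $c(\ol i)\lor\neg c(\ol i)$.
\item $a\to c(\ol i)\lor(c(\ol i)\to b)$ holds by Lemma~\ref{lem:key}(2).
\end{itemize}
Thus $\ga\mapsto a$, $\gb\mapsto b$, $\gc_i\mapsto c(\ol i)$ defines a computable
homomorphism $f:A_\prec\to H_T$. By induction on the term $x$, we have
$T\vdash\nu\to(f(x)\leftrightarrow\pi(\ol x))$. By Lemma~\ref{lem:real},
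$T\vdash f(x)$ implies $x=1$ in $A_\prec$. So $f$ is an embedding.

Conversely, let $f$ be a computable embedding, and define $R$ as in
Section~\ref{sct:upper} from $U=T$ and the guard $(f(\ga),f(\gb))$. By
Lemma~\ref{lem:basic}(2), the following $\Pi^0_2$ sentence $\tau$ is true: $f$ is
total, and $f(\gc_i)\mathrel{R}f(\gc_j)$ whenever $i\prec j$. In $T^c$, suppose
that $\tau$ holds and $\TI(\prec,X)$ fails. Choosing numerically least elements
outside $X$, we define arithmetically from $X$ a sequence
$i_0\succ i_1\succ\cdots$. The graph of $n\mapsto f(\gc_{i_n})$ then satisfies
$\Desc$. So $\TI(\prec,X)$ follows from $\tau$ and a substitution instance of
$\neg\Desc(F)$. Both are $\omega$-provable, the latter by
Theorem~\ref{thm:desc}.

(2) If $A_L$ embeds into $H_T$, then some $G(a,b)$ contains a chain of type $L$,
and Corollary~\ref{cor:upper} applies. If $L$ is a well-order of type less than
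$\|T\|$, then $L$ is isomorphic to a suborder of some $\prec$ with
$\TI(\prec,X)$ $\omega$-provable. Apply (1) and Lemma~\ref{lem:basic}(3).

(3) Combine Theorem~\ref{thm:lower} and Corollary~\ref{cor:upper}.
\end{proof}

\section{Embeddings between Lindenbaum algebras}
The rank obstructs embeddings of the algebra of a strong theory into that of a
weak one. In the other direction, the inclusion of theories is of no use,
since the map it induces is in general not injective. The two steps of the
previous section give an embedding nevertheless.

\begin{thm}\label{thm:lift}
If $U=\HA_\lhd$ is contained in the $\TI$-theory $T$, then $H_U$ embeds
computably into $H_T$.
\end{thm}

\begin{proof}
Let $\nu=\nu_{H_U}$. For a formula $\phi(\vec x)$, let $[\phi]$ be the formula,
with the same free variables, which applies $\pi$ to the code of the sentence
obtained by substituting the numerals of $\vec x$ into $\phi$. The usual
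formalized properties of provability in $U$ show that $\HA+\nu$ proves the
following:
\begin{itemize}
\item $[\phi]$, for each theorem $\phi$ of $U$;
\item $[\,\cdot\,]$ commutes with the propositional connectives and with
substitution of terms;
\item $[\phi]\leftrightarrow\phi$, for atomic $\phi$;
\item $[\forall y\,\phi]\to\forall y\,[\phi]$ and
$\exists y\,[\phi]\to[\exists y\,\phi]$.
\end{itemize}
For the third item, use that a true atomic sentence is provable and a false one
is refutable.

Define a translation $\phi\mapsto\phi^*$ which fixes atomic formulas, commutes
with the propositional connectives, and satisfies
\[
(\forall y\,\phi)^*=\forall y\,\phi^*\wedge(\nu\to[\forall y\,\phi]),\qquad
(\exists y\,\phi)^*=\exists y\,\phi^*\lor(\nu\wedge[\exists y\,\phi]).
\]
By induction on $\phi$, the translation commutes in $\HA$ with substitution of
terms, and
\begin{equation}\label{eq:star}
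\HA\vdash\nu\to(\phi^*\leftrightarrow[\phi]).
\end{equation}

We claim that $U\vdash\phi$ implies $U\vdash\phi^*$. We use a Hilbert-style
calculus. The propositional axioms, modus ponens, the quantifier-free axioms,
and the axioms $\forall y\,\phi\to\phi(t)$ and $\phi(t)\to\exists y\,\phi$ are
immediate. Suppose that $\psi\to\forall y\,\phi$ is inferred from $\psi\to\phi$.
The induction hypothesis gives $\psi^*\to\forall y\,\phi^*$. Under $\nu$,
$\psi^*$ gives $[\psi]$ by \eqref{eq:star}, and hence $[\forall y\,\phi]$. So
$\psi^*\to(\forall y\,\phi)^*$. Suppose that $\exists y\,\phi\to\psi$ is inferred
from $\phi\to\psi$. Then $\exists y\,\phi^*\to\psi^*$ by the induction
hypothesis, while $\nu\wedge[\exists y\,\phi]$ gives $[\psi]$, and hence
$\psi^*$.

For an induction axiom, assume the translation of the antecedent. Induction for
$\phi^*$ gives $\forall y\,\phi^*$, and \eqref{eq:star} gives
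$\nu\to[\forall y\,\phi]$. For $\TI(\lhd,\ol l,\phi)$, assume
$\Prog(\lhd,\phi)^*$. Under $\nu$ we obtain $[\forall j\lhd\ol l\,\phi(j)]$, and
therefore $[\forall i\lhd j\,\phi(i)]$ for every $j\lhd\ol l$. So, without
assuming $\nu$, for these $j$ the formula $(\forall i\lhd j\,\phi(i))^*$ is
equivalent to $\forall i\lhd j\,\phi^*(i)$. It follows that
$j\lhd\ol l\to\phi^*(j)$ is progressive. Transfinite induction up to $l$ yields
$\forall j\lhd\ol l\,\phi^*(j)$, and so $(\forall j\lhd\ol l\,\phi(j))^*$. This
proves the claim.

Hence the translation induces a computable homomorphism $H_U\to H_T$. If $\phi$
is a sentence and $T\vdash\phi^*$, then $T\vdash\nu\to[\phi]$ by
\eqref{eq:star}, and $U\vdash\phi$ by Lemma~\ref{lem:real}.
\end{proof}

\section{Some applications}

\subsection{What the algebra measures}

\begin{cory}\label{cor:epsilon}
If $\lhd$ has type $\eps_\gamma$ then $\rho(H_{\HA_\lhd})=\eps_{\gamma+1}$, and
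$\eps_\gamma$ is the largest $\eps$-number $\alpha$ such that $A_\alpha$ embeds
into $H_{\HA_\lhd}$. In particular, $A_L$ embeds into $H_{\HA}$ if and only if
$L$ is a well-order of type less than $\eps_1$.
\end{cory}

\begin{proof}
By Theorem~\ref{thm:main} and Lemma~\ref{lem:value}.
\end{proof}

By Lemma~\ref{lem:basic}(3), every finitely generated subalgebra of any $A_L$
lies in a copy of $A_{L_0}$ with $L_0$ finite, and so embeds into $H_{\HA}$.
Thus no universal sentence true in $H_{\HA}$, and in particular no admissible
propositional rule, detects the threshold $\eps_1$.

\begin{cory}\label{cor:negative}
Adding a c.e.\ set of negated sentences to a $\TI$-theory does not change the
rank of its algebra, provided that the result is consistent. For instance, if
$\mathrm{ZFC}$ is consistent, then the algebra of
$\HA+\mathrm{Con}(\mathrm{ZFC})$ has rank $\eps_1$.
\end{cory}

\begin{proof}
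By Theorem~\ref{thm:lower} and Corollary~\ref{cor:upper}.
\end{proof}

\begin{cory}\label{cor:pi11}
Let $U,T$ be $\TI$-theories. If $H_U$ embeds into $H_T$ then $\|U\|\le\|T\|$. If
it embeds computably, then every arithmetical formula with free set variables
which is $\omega$-provable in $U^c$ is $\omega$-provable in $T^c$.
\end{cory}

\begin{proof}
Compose embeddings, and use Theorem~\ref{thm:main} and Fact~\ref{fact:KB}(2).
\end{proof}

\begin{cory}\label{cor:strong}
If a consistent c.e.\ extension $U$ of $\HA$ proves transfinite induction along
the standard ordering of type $\eps_0$ for all formulas of $\HA$, then
$\rho(H_U)\ge\eps_2$, and so $H_U$ does not embed into $H_{\HA}$. Moreover
\[
\rho(H_{\HA})<\rho(H_{\HAS})<\rho(H_{\IZF}),
\]
where $\IZF$ is intuitionistic Zermelo--Fraenkel set theory, assumed consistent.
\end{cory}

\begin{proof}
Gentzen's well-ordering proofs are intuitionistic, so $U$ contains $\HA_\lhd$
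for the standard ordering of type $\eps_1$. Apply Theorem~\ref{thm:lower} and
Lemma~\ref{lem:value}. This covers $U=\HAS$.

Classical higher order arithmetic defines truth for the second order language.
So it proves that all the provable well-orderings of $Z_2$ plus uniform
reflection are well founded. Form their sum, add a last element, and pad the
result to make it primitive recursive. By Remark~\ref{rem:RFN}, this is a
provably well founded ordering $\lhd$ of type greater than $\|\HAS\|$. By
Berardi~\cite{Ber}, if classical higher order arithmetic proves transfinite
induction for a primitive recursive relation, then so does intuitionistic
higher order arithmetic. Hence $\IZF$ contains $\HAS_\lhd$. Since
$\|\HAS_\lhd\|$ is at least the type of $\lhd$, Theorems~\ref{thm:lower}
and~\ref{thm:main} give the last inequality.
\end{proof}

The first part applies to $\HA$ plus its uniform reflection schema \cite{KL}.
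The comparison of this algebra with $H_{\HA}$ is one of the questions raised in
\cite{BV}.

\subsection{Comparison with the existing literature}\label{ssct:review}
The closest precursor known to us is due to Friedman and \v{S}\v{c}edrov~\cite{FS}.
They showed that a primitive recursive relation whose transfinite induction
schema is provable in $\HA$ is really well founded, with ordinal below $\eps_0$,
and that one instance of the schema suffices. The idea that a first order
intuitionistic sentence can have $\Pi^1_1$ content is thus theirs. Their
statement concerns formulas of a given syntactic shape. An embedding of
Lindenbaum algebras need not preserve shapes, or quantifiers, and need not be
computable; the sets $G(a,b)$ are designed to survive this.

De Jongh and Visser~\cite{dJV} embed every c.e.\ prime Heyting algebra into the
algebra of the theory $\HA^*$. For $\HA$ itself the admissible propositional
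rules are known, by Visser~\cite{Vis} and Iemhoff~\cite{Iem}. The proof of
Theorem~\ref{thm:desc} can be seen as an infinite version of Smory\'nski's
operation of adding a standard root to Kripke models \cite[Chapter~V]{Tro},
which underlies those rules. The translation in Theorem~\ref{thm:lift} is a
syntactic form of the same gluing.

For classical theories one must enrich the algebra in order to see any
strength. With one provability operator, Shavrukov showed that the algebras of
$\mathrm{PA}$ and $\mathrm{ZF}$ are not isomorphic \cite{Sh1}, although for
$\Sigma_1$-sound extensions of $\mathrm{PA}$ the c.e.\ subalgebras do not depend
on the theory \cite{Sh2}. With infinitely many reflection operators,
Beklemishev~\cite{Bek} recovered $\eps_0$ from the algebra. Our results show
that intuitionistically no additional operator is needed.

\section{Isomorphism and embeddability types}
For an extension $T$ of $\HA$ as above, $H_T$ is an effectively inseparable
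Heyting pre-algebra, and its pre-order is locally universal and uniformly dense
\cite{AS}. These properties are compatible with a long scale of types.

\begin{thm}\label{thm:types}
The following hold.
\begin{enumerate}
\item Let $\lhd$ and $\lhd'$ be any orderings of types $\eps_\gamma$ and
$\eps_\delta$. If the partial orders of provable implication of $\HA_\lhd$ and
$\HA_{\lhd'}$ are isomorphic, then $\gamma=\delta$.
\item Fix a well founded ordering, and let $T_\gamma$ be the first order
$\TI$-theory given by its initial segment of type $\eps_\gamma$, whenever there
is one. Then $H_{T_\gamma}$ embeds into $H_{T_\delta}$ if and only if it embeds
computably, if and only if $\gamma\le\delta$.
\end{enumerate}
\end{thm}

\begin{proof}
An order isomorphism between Heyting algebras preserves the operations, so (1)
follows from Corollary~\ref{cor:epsilon}. In (2), if $\gamma\le\delta$ then
$T_\gamma\subseteq T_\delta$, and Theorem~\ref{thm:lift} gives a computable
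embedding. Any embedding gives $\eps_{\gamma+1}\le\eps_{\delta+1}$, by
Lemma~\ref{lem:basic}(1) and Corollary~\ref{cor:epsilon}.
\end{proof}

Every computable ordinal lies below the type of some well founded ordering. So
the Lindenbaum algebras of sound c.e.\ extensions of $\HA$ contain strictly
increasing chains, under embeddability, of every computable length. Their
classical counterparts all have a single computable isomorphism type.

We have proved only lower bounds for set theories, and we do not know whether
Theorem~\ref{thm:main} extends to them. Nor do we know whether $H_{\HAS}$ embeds
into $H_{\HA_\lhd}$ for a sufficiently long $\lhd$.

\end{document}
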